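\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\M{\mathscr{M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ho}[1]{\lceil #1\rceil}

\begin{document}

\title{Real cyclotomic integers and Frobenius--Perron dimensions up to $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari, Morrison and Snyder showed that exactly five numbers in $(2,76/33)$ are houses of real cyclotomic integers. We extend this classification to $(2,5/2]$, where there are exactly eleven. These are therefore the only possible Frobenius--Perron dimensions in $(2,5/2]$ of objects in fusion categories, and at least eight of them occur. The proof needs no machine enumeration.
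\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Etingof--Nikshych--Ostrik \cite{ENO}, Frobenius--Perron dimensions in a complex fusion category are cyclotomic integers. From this, Calegari--Morrison--Snyder \cite[Theorem 1.0.1]{CMS} determined the dimensions between $2$ and $76/33=2.3030\ldots$ We enlarge the interval.

\begin{theorem}\label{fusion}
If an object $X$ of a fusion category has $2<\FP(X)\le 5/2$, then $\FP(X)$ is one of the following numbers:
$$\begin{aligned}
d_1&=(\sqrt3+\sqrt7)/2&&=2.188901\ldots\\
d_2&=\sqrt5&&=2.236067\ldots\\
d_3&=1+2\cos(2\pi/7)&&=2.246979\ldots\\
d_4&=(1+\sqrt5)/\sqrt2&&=2.288245\ldots\\
d_5&=(1+\sqrt{13})/2&&=2.302775\ldots\\
d_6&=1+2\cos(4\pi/13)+2\cos(6\pi/13)&&=2.377202\ldots\\
d_7&=1+2\cos(2\pi/11)+2\cos(6\pi/11)&&=2.397877\ldots\\
d_8&=2\cos(\pi/30)+2\cos(13\pi/30)&&=2.404867\ldots\\
d_9&=1+\sqrt2&&=2.414213\ldots\\
d_{10}&=\sqrt6&&=2.449489\ldots\\
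d_{11}&=2\cos(11\pi/42)+2\cos(13\pi/42)&&=2.486985\ldots
\end{aligned}$$
All of them occur, except possibly $d_6$, $d_7$ and $d_{11}$.
\end{theorem}

\begin{theorem}\label{graphs}
Let $\lambda$ be the norm of a finite graph. If $4<\lambda^2\le 9/2$ and $\Q(\lambda^2)$ is abelian, then $\lambda^2-2$ is $d_3$, $d_5$, $d_6$ or $d_9$.
\end{theorem}

Both statements come from the following extension of \cite[Theorem 1.0.5]{CMS}. The \emph{house} $\ho\beta$ is the largest absolute value of a conjugate of $\beta$.

\begin{theorem}\label{main}
The houses of real cyclotomic integers lying in $(2,5/2]$ are exactly $d_1,\dots,d_{11}$.
\end{theorem}

The numbers themselves all appear in \cite{CMS}: Theorem 4.2.10 there finds all but $d_5$ by classifying real sums of at most five roots of unity with house below $4\cos(2\pi/7)$. What is new is that there are no others. Calegari--Guo \cite{CG} classified the real cyclotomic integers whose conjugates have mean square below $14/5$, a condition which $d_6$ and $d_7$ already violate. For integers that need not be real, the work of Cassels \cite{Cas} has been made explicit by Robinson--Wurtz \cite{RW} and Bajpai et al.\ \cite{B7}, in ranges contained in $\ho\beta^2\le 5.04$. The paper \cite{B7} suggests attempting $\ho\beta^2\le 25/4$, and Theorem~\ref{main} is the real case of that problem. A qualitative description for arbitrary bounds is given in \cite{B4}.

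Like \cite{Cas} and \cite{CMS}, we examine the primes dividing the conductor one at a time. Two further arguments replace the computer searches of \cite{CMS}. If $3$ ramifies, we build from two conjugates of $\beta$ two integers of smaller conductor whose houses are again below $5/2$, and apply induction. If $3$ does not ramify, the Frobenius congruence at $2$ yields integers whose mean square is too small unless that of $\beta$ is below $4.41$. This congruence is familiar from the height bound of Amoroso--Dvornicich \cite{AD}. We combine it with an auxiliary function in the manner of Smyth \cite{Smy} and \cite[\S5.1]{CMS}.

\begin{remark}
The list is incomplete just beyond $5/2$, since a cubic period of conductor $19$ has house $2.5070\ldots$ One would like a classification up to the limit point $2\sqrt2$ noted in \cite{CMS}. We do not achieve this, and we do not decide whether $d_6$, $d_7$, $d_{11}$ are dimensions.
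\end{remark}

\subsection{Detailed summary}
Theorems~\ref{fusion} and~\ref{graphs} are deduced in \S\ref{s:app}. In \S\S\ref{s:two}--\ref{s:three} we show that a minimal counterexample to Theorem~\ref{main} lies in $\Z[\zeta_n]$ or $i\Z[\zeta_n]$, with $n$ squarefree and prime to $6$. In \S\S\ref{s:short}--\ref{s:large} we show that $n\mid 35$, and \S\ref{s:last} excludes this.

\section{Definitions and preliminaries}

Put $\zeta_r=e^{2\pi i/r}$ and $\phi=(1+\sqrt5)/2$. Let $T(\alpha)$ be the mean of the conjugates of $\alpha$, and let $\M(\alpha)=T(|\alpha|^2)$. Thus $T(\zeta_r)=\mu(r)/\varphi(r)$. Complex conjugation commutes with every automorphism of a cyclotomic field. Hence an inequality between absolute values deduced from $\ho\beta\le5/2$ persists after any automorphism is applied. We use this without comment.

By Kronecker's theorem, a cyclotomic integer with $\ho\alpha\le2$ has $|\alpha|^2=2+\xi+\xi^{-1}$ for a root of unity $\xi$. So the smallest nonzero houses are
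$$1,\quad \sqrt2,\quad \phi,\quad \sqrt3,\quad 2\cos(\pi/7),\quad 2\cos(\pi/8),$$
and only roots of unity have house $1$. We quote two further results.

\begin{lemma}[{\cite[Lemmas 2, 3, 6]{Cas}}]\label{cassels}
Let $\alpha\ne0$ be a cyclotomic integer. If $\M(\alpha)<3/2$, then $\alpha$ is a root of unity. If $\M(\alpha)<2$, then $\alpha$ is a sum of at most two roots of unity. If $|\alpha|^2=2$, then $\alpha$ is a root of unity times $1+i$, $(1\pm\sqrt{-7})/2$ or $(\sqrt5\pm\sqrt{-3})/2$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 9.0.1]{CMS}}]\label{ninefourths}
A cyclotomic integer with $\M<9/4$ is a sum of at most two roots of unity, or a root of unity times $1+\zeta_7^j+\zeta_7^k$ or $\zeta_3^{\pm1}-\zeta_5^j-\zeta_5^k$, where $j,k$ are distinct nonzero residues.
\end{lemma}

\begin{lemma}\label{six}
Let $n$ be prime to $6$, and let $O=\Z[\zeta_n]$.
\begin{enumerate}
\item No difference of two roots of unity in $O$ is a root of unity.
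\item A nonzero real $y\in iO$ has $\M(y)\ge 23/12$ and $\ho y>1.9$.
\item If $u\in O$ and $\M(u)<9/4$, then $u$ is a sum of at most two roots of unity in $O$, or a root of unity times a sum of three distinct seventh roots of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $\zeta_3\in O$.

(2) By Lemma~\ref{cassels} we may assume $\ho y\le2$, so $y^2=2+\xi+\xi^{-1}$. As $y^2\notin\{0,1,2,3,4\}$, we have $\xi\in O$. If $\xi$ had odd order, $y$ would lie in $O$. So $-\xi$ has order $r\mid n$ with $r>1$. Then $\M(y)=2-2\mu(r)/\varphi(r)$ and $\ho y=2\cos(\pi/2r)$.

(3) No root of unity times $\zeta_3^{\pm1}-\zeta_5^j-\zeta_5^k$ lies in $\Q(\zeta_n,\zeta_5)$, because $\zeta_5^j+\zeta_5^k\ne0,-1$. A nonzero sum of two roots of unity determines its summands. If it lies in $O$ and they do not, they are conjugate and quadratic over $\Q(\zeta_n)$. They are then $\xi\zeta_3^{\pm1}$ with $\xi\in O$, and their sum is $-\xi$. Now apply Lemma~\ref{ninefourths}.
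\end{proof}

Call a real cyclotomic integer \emph{small} if its house is at most $5/2$. Call it \emph{listed} if its house is at most $2$ or is some $d_j$. Each $d_j$ is its own house, so Theorem~\ref{main} says that small integers are listed.

\begin{lemma}\label{five}
If $\beta$ is small and $\beta^2\ne5,6$, then $\M(\beta)<5$.
\end{lemma}

\begin{proof}
For $z\ge-1/4$ with $z\ne0,1$ we have $z>1+\log|z|$. Average this over the conjugates of $z=6-\beta^2$, whose norm is a nonzero integer.
\end{proof}

\begin{lemma}\label{single}
Let $p\ge5$ be prime, and let $\delta$ and $\gamma\ne0$ be cyclotomic integers with $\delta$ real. Suppose that $\delta+2\re(\zeta_p^k\gamma)$ is small for every $k$ modulo $p$, one exception being allowed if $p\ge7$. Then these small integers are listed.
\end{lemma}

\begin{proof}
If $\delta=0$, a suitable $k$ gives $2\cos(\pi/7)|\gamma|\le5/2$. So $\ho\gamma<\sqrt2$ and $\gamma$ is a root of unity. If $\delta\ne0$, a suitable $k$ gives $|\delta|+2\cos(2\pi/7)|\gamma|\le5/2$. Then $\ho{\delta\gamma}<1.26$, so $|\delta\gamma|=1$, and hence $0.68<|\delta|<1.82$. The only real units all of whose conjugates satisfy this are $\pm1$. Finally, $1+2\cos(2\pi/r)\le5/2$ only for $r\le8$.
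\end{proof}

\section{Fusion categories and graphs}\label{s:app}

\subsection{Deduction of Theorem~\ref{fusion}}
The number $\FP(X)$ is a cyclotomic integer \cite[Corollary 8.53]{ENO}. As the spectral radius of a nonnegative integer matrix it equals its house, so Theorem~\ref{main} applies. Categories realizing $d_1,\dots,d_5$ are given in \cite[\S3.1]{CMS}. The fusion category of type $E_8$ \cite{KO} has an object, at the end of the short leg, of dimension $\sin(\pi/6)/\sin(\pi/15)=d_8$. Quantum $\mathrm{SU}(2)$ at level $6$ realizes $d_9$, and a Tambara--Yamagami category \cite{TY} for $\Z/6\Z$ realizes $d_{10}$.

\subsection{Deduction of Theorem~\ref{graphs}}
The conjugates of $\lambda^2-2$ lie in $[-2,\lambda^2-2]$. Each $d_j$ other than the four named has a conjugate below $-2$.

\section{The case when $4$ divides the conductor}\label{s:two}

For the rest of the paper, $\beta$ is small and not listed. Let $N$ be its conductor and $n$ the odd part of $N$. We choose $\beta$ with $n$ minimal, and then with $N$ minimal. We may replace $\beta$ by any conjugate of $\pm\beta$.

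\begin{proposition}\label{two}
We have $\beta\in\eps\Z[\zeta_n]$ with $\eps\in\{1,i\}$.
\end{proposition}

\begin{proof}
Assume $4\mid N$, and let $\tau$ send $\zeta_N$ to $-\zeta_N$. Write $\beta=e+o$ with $e\in\Z[\zeta_{N/2}]$ and $0\ne o\in\zeta_N\Z[\zeta_{N/2}]$. Since $\tau\beta=e-o$, both are real and $|e|+|o|\le5/2$. If $e\ne0$, then $0<\ho{eo}\le25/16<\phi$ and $\tau(eo)=-eo$, so $eo=\pm\sqrt2$. This forces $0.74<e^2<2.68$, so $\ho{e^2-2}<\sqrt2$ and $e^2\in\{1,2\}$. Then $\ho\beta=d_9$. Hence $e=0$, which proves the claim if $8\nmid N$.

Let $2^k\,\|\,N$ with $k\ge3$. As $\beta=o$ is real, $\beta=2\re\gamma$ with $\gamma\in\zeta_{2^k}\Z[\zeta_{N/4}]$. Some automorphism $\rho$ fixes $\zeta_{N/4}$ and sends $\gamma$ to $i\gamma$. With $q=|\gamma|^2$ and $y=\gamma^2+\bar\gamma^2$ we have
$$\beta^2=2q+y,\qquad (\rho\beta)^2=2q-y,\qquad |y|\le\min(2q,\,25/4-2q).$$
So $\ho q\le25/8$ and $q\in\{1,2,3,\phi^{\pm2}\}$. If $q=1$, then $\ho\beta\le2$. If $q=3$ or $\phi^{\pm2}$, the norm of $y$ has absolute value below $1$. Then $y=0$, and $\ho\beta$ is $d_{10}$ or $d_4$.

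Let $q=2$. Then $\ho y\le9/4$, and $y\in\Q(\zeta_{N/2})$ is listed by minimality. Also $y\ne0$ and $\rho y=-y$, so $y\notin\Q(\sqrt5)$. Since $\M(d_1)=5/2$ and $\M(d_3)=2$, it follows that $\M(y)<4$. Now $y^2=8+2\re\gamma^4$, and by Lemma~\ref{cassels}
$$\gamma^4=\xi w,\qquad w\in\{4,\ (1\pm3\sqrt{-7})/2,\ (7\pm\sqrt{-15})/2\},$$
with $\xi$ a root of unity, of order $r$ say. If $\xi=\pm1$, then $y^2\in\{0,1,7,9,15,16\}$, which is impossible. Otherwise choose $D\in\{7,15\}$ with $w\in\Q(\sqrt{-D})$. The mean of the conjugates of $\xi$ over this field is $\mu(r)/\varphi(r)$ if $D\nmid r$. If $D\mid r$, its absolute value is at most $\sqrt{1+D}/\varphi(r)$, by Gauss sums. In both cases the absolute value is at most $1/2$. Hence $|T(\gamma^4)|\le2$ and $\M(y)\ge4$, a contradiction.
\end{proof}

\section{The case when $p^2\mid n$}

\begin{proposition}
The integer $n$ is squarefree.
\end{proposition}

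Suppose $p^2\mid n$, and let $\tau$ generate the Galois group of $\Q(\zeta_N)$ over $\Q(\zeta_{N/p})$. Expanding $\beta$ in powers of $\zeta_N$ gives
$$\beta=\delta+\sum_{1\le j<p/2}2\re\gamma_j,\qquad \tau\delta=\delta=\bar\delta,\quad \tau\gamma_j=\zeta_p^j\gamma_j,$$
with $\delta$ and the $\gamma_j$ integral, and some $\gamma_j\ne0$.

\subsection{The case when $p\ge5$}
We have $\M(\beta)=\M(\delta)+2\sum\M(\gamma_j)$. By Lemmas~\ref{five} and~\ref{single}, $\delta=0$ and there are exactly two nonzero $\gamma_j$, both roots of unity. Call them $\gamma,\gamma'$. Then
$$36+8\sum T(\psi)=T(\beta^4)\le\tfrac{25}4\M(\beta)=25,$$
where $\psi$ runs over those of $\gamma^3\gamma'^{\pm1}$ and $\gamma\gamma'^{\pm3}$ that are fixed by $\tau$. For $p\ge7$ there is at most one such $\psi$, which is not enough. For $p=5$ there are two, $\gamma_1^3\gamma_2$ and $\gamma_1\gamma_2^{-3}$. Both must have $T<-1/4$, hence order $2$ or $3$. Then $\gamma_1^{60}=1$, contradicting $\tau\gamma_1\ne\gamma_1$.

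\subsection{The case when $p=3$}
Write $\gamma=\gamma_1$. When $|\gamma|^2=2$, the three numbers $2\re(\zeta_3^k\gamma)$ are the roots of $x^3-6x-c$, where $c=2\re\gamma^3$.

If $\delta=0$, then $\sqrt3|\gamma|\le5/2$. Since $\ho\beta>2$, we get $|\gamma|^2=2$. The roots lie in $[-5/2,5/2]$, so $\ho c\le5/8$. Thus $c=0$ and $\beta$ is listed.

If $\delta\ne0$, then $|\delta|+|\gamma|\le5/2$, so $|\delta\gamma|^2\in\{1,2\}$. Suppose $|\delta\gamma|^2=2$. As in Proposition~\ref{two}, $\delta^2\in\{1,2\}$. Since $8\nmid N$, we may take $\delta=1$. The roots are now at most $3/2$, so every conjugate of $c$ lies in $[-4\sqrt2,-45/8]\subset(-6,-5)$, which is impossible.

Hence $\delta\gamma$ is a root of unity, of order $r$ divisible by $9$, and $\beta=\delta+2\re(\delta\gamma)/\delta$. If $r\ge18$, then $\ho\beta\ge2\sqrt{2\cos(\pi/9)}>2.7$. If $r=9$, conjugate so that the unit $\delta$ has $|\delta|\le1$. A power of $\tau$ then gives $\ho\beta\ge|\delta|+2\cos(2\pi/9)/|\delta|>2.53$. \qed

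\section{The case when $3$ exactly divides $n$}\label{s:three}

\begin{proposition}
The integer $n$ is prime to $3$.
\end{proposition}

Suppose not, and let $K=\Q(\zeta_{n/3})$. Then $\beta=-2\re(\zeta_3\alpha)$ with $\alpha\in\eps\Z[\zeta_{n/3}]$. Put $t=2\re\alpha$, $s=2\im\alpha\ne0$ and $q=|\alpha|^2=(t^2+s^2)/4$. Then $\beta=(t+\sqrt3s)/2$ is conjugate to $\beta'=(t-\sqrt3s)/2$, so
\begin{equation}\label{rhombus}
|t|+\sqrt3\,|s|\le5.
\end{equation}
Since $\ho\beta>2$, we have $q\ne1$.

\subsection{The case when $q=2$}
By \eqref{rhombus}, no conjugate of $\alpha^2$ has argument in either of the arcs $\pm[65^\circ,175^\circ]$. The prime $2$ is unramified in $K$, and the ideal $(\alpha^2)$ is invariant under $\zeta_3\mapsto\zeta_3^{-1}$. So Lemma~\ref{cassels} gives $\alpha^2=\xi(3\pm\sqrt{-7})/2$ with $\xi$ a root of unity in $K(\zeta_7)$.

If a prime $p\ne2,7$ divides the order of $\xi$, the conjugates of $\alpha^2$ include all but one vertex of a regular $p$-gon, where $p\ge5$. Each of the two arcs contains a vertex, a contradiction. So $\xi^{14}=1$. The argument of $(3+\sqrt{-7})/2$ is $41.4^\circ$. If $\xi\ne\pm1$, then one of $\pm\alpha^2$ has a conjugate of argument $92.8^\circ$, or has conjugates of arguments $61.4^\circ$ and $164.3^\circ$. Either sign is excluded, and so is $\xi=-1$. Thus $\xi=1$ and $\ho\beta=d_1$.

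\subsection{The case when $q\ne1,2$}
Define nonzero real cyclotomic integers
$$c=s(q-2),\qquad d=s(q-1),\qquad F=cd\in K.$$
Since $\beta^2+\beta\beta'+\beta'^2=3q$, we have
$$3\sqrt3\,c=(\beta^3-6\beta)-(\beta'^3-6\beta'),\qquad
3\sqrt3\,d=(\beta^3-3\beta)-(\beta'^3-3\beta').$$

\begin{lemma}\label{ranges}
In every embedding, $|c|<2.18$, $|d|<3.13$ and $-1.54<F<2.28$. If $F\ge1$, then $|c|>F/1.95$.
\end{lemma}

\begin{proof}
On $[-5/2,5/2]$ we have $|x^3-6x|\le4\sqrt2$ and $|x^3-3x|\le65/8$. This bounds $c$ and $d$. If $q\le2$, then $|F|\le4q|q-1|(2-q)<1.54$. If $q>2$, then $F$ is positive and increases with $|t|$ for fixed $s$. To bound it we may therefore take $\beta=5/2$ and $\beta'=x\in[-5/2,5/2]$. Then
$$F\le\frac{(1.6c+d)^2}{6.4}=\frac{(9.125+12.6x-2.6x^3)^2}{27\cdot6.4}\le\frac{19.81^2}{27\cdot 6.4}<2.28.$$
Now let $F\ge1$; we need $|d|<1.95$. If $q<1$, then $|d|\le2\sqrt q(1-q)<1$. If $q>2$, then $\beta\beta'>0$, since otherwise $q\le25/12$ and $F<0.76$. Hence $3\sqrt3|d|\le65/8+2$.
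\end{proof}

By minimality of $n$, both $c$ and $F$ are listed. Therefore $\ho c\le2$. Since $F\in K$ has no conjugate below $-1.54$, it is conjugate to one of
$$-1,\quad 1,\quad 2,\quad \phi,\quad 2\cos(\pi/7),\quad d_3.$$
If $F=-1$, then $|s|=|d-c|\ge2$ in every embedding, although $s$ divides $F$. After conjugating, we may thus assume that $F$ equals one of the other five numbers, and that $c,d>0$. Every conjugate of $c$ over $\Q(F)$ exceeds $F/1.95$ in absolute value. Every conjugate over $\Q$ exceeds $0.445/3.13>0.142$ in absolute value.

If $c$ is irrational, then $c^2=2\pm(\xi+\xi^{-1})$, where $\xi$ has order $r>1$ dividing $n/3$. With the minus sign, the conjugates of $c$ have absolute values $2|\sin(k\pi/r)|$ for $k$ prime to $r$. Since $c$ divides $2$, the order $r$ is composite, and the bound $0.142$ leaves only $r=35$. But then some conjugate over $\Q(F)$ has $k\le3$, with $k=1$ if $F$ is rational. Its absolute value is below $0.54$, respectively $0.18$, which is too small.

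With the plus sign, the least absolute value of a conjugate is $2\sin(\pi/2r)$, so $r\le22$ is prime. Either $c\in\Q(F)$, or $\Q(c)$ and $\Q(F)$ are linearly disjoint. In the latter case $2\sin(\pi/2r)>F/1.95$, so $F=1$ and $r=5$.

Finally, $s=F/c-c$ and $q=2+c/s>0$, so $c^2<F$ or $c^2>2F$. As $c$ divides $F$, the remaining possibilities are these:
$$\begin{array}{ll|l}
F&c&\text{outcome}\\ \hline
1&\phi^{\pm1}&\ho\beta=d_8\\
\phi&1&t^2=6+5\phi\\
2\cos(\pi/7)&1&\ho\beta=d_{11}\\
2\cos(\pi/7)&2\cos(2\pi/7)&q=8.29\ldots\\
d_3&2\cos(2\pi/7)&|t|+\sqrt3|s|=5.04\ldots
\end{array}$$
The last two violate \eqref{rhombus}. In the second, $t^2$ has norm $41$, so $\Q(t)$ is not Galois over $\Q$. \qed

\section{Expansions at a prime $p\ge11$}\label{s:short}

Now $n$ is squarefree and prime to $6$. Let $p\ge11$ divide $n$, and let $\zeta$ be a primitive $p$th root of unity. Any real $y\in\eps\Z[\zeta_n]$ can be written as
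$$y=\sum_{j\bmod p}a_j\zeta^j,\qquad a_j\in\eps\Z[\zeta_{n/p}],\quad a_{-j}=\bar a_j.$$
By Parseval's identity, the squares of the $p-1$ numbers $\sum_ja_j\zeta^{jk}$, $k\ne0$, add up to $\sum_{j<l}|a_j-a_l|^2$. This gives Cassels' formula \cite[(3.9)]{Cas}:
\begin{equation}\label{pairs}
(p-1)\M(y)=\sum_{j<l}\M(a_j-a_l).
\end{equation}
If no value occurs more than $p/2$ times, at least $p(p+1)/4$ terms are nonzero. Otherwise the most frequent value is real, and we subtract it from every $a_j$. Then $X=X(y)$ denotes the number of nonzero $a_j$, and at least $X(p-X)$ terms are nonzero. Lemma~\ref{single} excludes $X(\beta)\le3$. If $X(\beta)$ is $4$ or $5$, then for a suitable $\zeta$
\begin{equation}\label{twofreq}
\beta=\delta+2\re(\alpha\zeta+\gamma\zeta^j),\qquad j\not\equiv0,\pm1,
\end{equation}
with $\alpha\gamma\ne0$ and $\delta$ real. The eight residues $\pm2^{\pm1},\pm3^{\pm1}$ are distinct modulo $p$. Replacing $j$ by $\pm j^{\pm1}$, we arrange that $j$ is $2$, $3$, or none of these eight.

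\begin{lemma}\label{short}
In \eqref{twofreq}, neither of the following holds:
\begin{enumerate}
\item $\alpha=\gamma=\pm1$ and $\delta$ is irrational;
\item $\alpha,\gamma$ are roots of unity and $\delta\in\{0,\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conjugates of $\beta-\delta$ have variance $(4p-16)/(p-1)-16/(p-1)^2\ge2.64$, so they span an interval longer than $3.24$. Those of $\delta$ vary independently. They span more than $1.8$, since otherwise an integer translate of $\delta$ has house below $\sqrt2$. The total exceeds $5$.

(2) Take $\delta\in\{0,1\}$; if $\delta=1$, then $\eps=1$. Put $f(k)=\delta+2\re(\alpha\zeta^k+\gamma\zeta^{jk})$ and $H(x)=x^4-\frac{25}4x^2$. Let $\kappa$ be the mean of $H(f(k))$ over all $k$ modulo $p$. As $H(f(k))\le0$ for $k\ne0$,
\begin{equation}\label{moment}
p\kappa\le H(f(0)).
\end{equation}
With $\psi=\alpha^j\bar\gamma$, expansion gives the following values of $\kappa$:
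$$\begin{array}{c|ccc}
&j=2&j=3&\text{other }j\\ \hline
\delta=0&11&11+8\re\psi&11\\
\delta=1&29.75+24\re\psi&29.75+8\re\psi&29.75
\end{array}$$
Suppose that $\psi$ appears and equals $-1$. Then $f(0)=\delta+2\cos\theta-2\cos j\theta$ for some $\theta$. For $(\delta,j)=(0,3),(1,3),(1,2)$ we get $|f(0)|\le3.08,\ 4.08,\ 3.25$. So $H(f(0))<31,\ 174,\ 46$, whereas $p\kappa\ge33,\ 239,\ 63$. Hence $T(\psi)\ge-1/4$ whenever $\psi$ appears.

Average \eqref{moment} over all conjugates, using $|f(0)|\le4+\delta$. We obtain
$$99\le9.75\,\M(f(0))\quad(\delta=0),\qquad 261\le18.75\,\M(f(0))\quad(\delta=1).$$
For a root of unity $\xi\ne\pm1$ in $\eps\Z[\zeta_n]$, the number $y=2\re\xi$ has $\M(y)\le5/2$. If $\eps=1$, then either $\M(y)\le25/12$ and $|T(y)|\le1/3$, or $\M(y)=3/2$ and $|T(y)|=1/2$. Unless $\alpha,\gamma\in\{\pm1\}$, these bounds give $\M(f(0))\le10$ for $\delta=0$ and $\M(f(0))\le13.5$ for $\delta=1$, a contradiction.

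So $\alpha,\gamma\in\{\pm1\}$. Now \eqref{moment} forces $|f(0)|=4+\delta$ and $p\le13$, and we may take $\alpha=\gamma=1$. Up to conjugacy there are five cases for $2\re(\zeta+\zeta^j)$:
$$\begin{array}{c|ccccc}
(p,j)&(11,2)&(11,3)&(13,2)&(13,3)&(13,5)\\ \hline
\text{largest conjugate}&2.51&1.40&2.91&2.01&1.38\\
\text{smallest conjugate}&-2.20&-3.23&-2.21&-3.44&-2.65
\end{array}$$
The only small $\beta$ that result have house $d_7$ or $d_6$.
\end{proof}

\section{The normalized trace}

\begin{proposition}\label{trace}
Suppose that $n\nmid35$, or that $\eps=i$ and $5\mid n$. Then $\M(\beta)<4.41$.
\end{proposition}

Assume $\M(\beta)\ge4.41$. Let $\sigma$ fix $i$ and send $\zeta_n$ to $\zeta_n^2$. For $b=\beta/\eps\in\Z[\zeta_n]$ we have $\sigma b\equiv b^2\equiv\beta^2\pmod 2$. Hence
$$u=\tfrac12(\beta^2-4+\sigma b),\qquad v=\tfrac12(\beta^2-4-\sigma b)$$
lie in $\Z[\zeta_n]$. With $z=6-\beta^2$,
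$$\M(u)+\M(v)=\tfrac12T\bigl((\beta^2-4)^2+\beta^2\bigr)=\tfrac92+\tfrac12T(z^2-5z+1).$$
For nonzero $x\in[-1/4,6]$ we have
$$x-\tfrac15(x^2-5x+1)-\tfrac53\log|x|>1.59.$$
Indeed, the local minima are at $-1/4$, $(15-5\sqrt3)/6$ and $6$, with values $1.597\ldots$, $1.598\ldots$ and $1.613\ldots$ Average over the conjugates of $z$. Since $T(z)\le1.59$, we get $T(z^2-5z+1)<0$, that is,
\begin{equation}\label{uv}
\M(u)+\M(v)<9/2.
\end{equation}

\subsection{The case when $\eps=i$}
Here $v=\bar u$ and $\sigma\beta=-2\im u$. So $\M(u)<9/4$ and $T(u)=(\M(\beta)-4)/2>1/5$. Apply Lemma~\ref{six}(3). Suppose $u=\xi\theta$, where $\theta$ is a sum of three distinct seventh roots of unity and $\xi$ has order prime to $7$. As $n\nmid7$, we have $\xi\ne\pm1$. Then $|T(u)|\le\frac14\cdot\frac23<\frac15$, a contradiction.

Since $\ho\beta>2$, it follows that $u=\xi_1+\xi_2$ with roots of unity $\xi_k\ne\pm1$ in $\Z[\zeta_n]$. Those of odd order have $T\le1/24$, so we may assume that $\xi_1$ has even order. Put $S_k=2\im\xi_k\ne0$. Then $\sigma(\xi_k+\bar\xi_k)$ is $S_k^2-2$ if $\xi_k$ has even order, and $2-S_k^2$ otherwise. Applying $\sigma$ to $\beta^2=4+u+\bar u$ gives
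$$(S_1+S_2)^2=2+S_1^2\pm(S_2^2-2).$$
The plus sign gives $S_1S_2=0$. With the minus sign, $S_2$ is prime to $2$ and $S_2(S_1+S_2)=2$. Then $\beta/2$ is an integer of house at most $5/4$, so $\beta$ is listed.

\subsection{The case when $\eps=1$}
Replacing $\beta$ by $-\beta$ interchanges $u$ and $v$. Suppose first that $u$ is rational. Then $\sigma\beta=k-\beta^2$ with $k$ even, and $T(\beta)=k-\M(\beta)$. Since $T(\beta)^2\le\M(\beta)<5$, we have $k=4$ or $6$. The map $x\mapsto k-x^2$ permutes the conjugates of $\beta$.

If $k=6$, every conjugate has $x\ge-1/4$ and $x^2\ge7/2$, so $\beta=2$. If $k=4$, every conjugate has $x\ge-9/4$ and $x^2\ge3/2$. A negative conjugate $x$ is sent to $x'\ge-17/16$, hence to $x'\ge1.22$. So $x\ge-1.67$ and $x+x'\ge-0.46$. Thus $T(\beta)\ge-0.23$, contradicting $T(\beta)\le-0.41$.

So $u$ and $v$ are real and irrational, and each has $3/2\le\M<3$. Expand them at a prime $p\ge11$ dividing $n$. By \eqref{pairs}, either $X(u)\le3$, or $p=11$ and $u=\pm2\re(\zeta+\zeta^j)$. In the second case $\M(u)=2.8$, so $\M(v)<1.7$ and $X(v)\le1$. Then $\sigma\beta=u-v$ contradicts Lemma~\ref{short}(1).

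Thus $X(u),X(v)\le3$. Both are at least $2$, because $X(\beta)\ge4$. So $\M(u),\M(v)\ge1.8$, and by \eqref{uv} both are below $2.7$. By \eqref{pairs}, all nonzero coefficients of $u$ and $v$ are roots of unity. Moreover $X(u)$ and $X(v)$ are not both $3$, since $X=3$ gives $\M\ge2.4$. Now $u-v$ contradicts Lemma~\ref{short}(2). \qed

\section{The case when a prime $p\ge11$ divides $n$}\label{s:large}

\begin{proposition}
The integer $n$ divides $35$.
\end{proposition}

Suppose that $p\ge11$ divides $n$. Let $\Sigma$ be the sum \eqref{pairs} for $\beta$. By Proposition~\ref{trace}, $\Sigma<4.41(p-1)$. Each nonzero term is at least $1$, and is at least $3/2$ unless the difference is a root of unity. In the notation of \eqref{twofreq}, let $E$ be the contribution of the six pairs among $\alpha,\bar\alpha,\gamma,\bar\gamma$.

\subsection{The case when $X=4$}
Here $\delta=0$. Squaring \eqref{twofreq} gives an expansion of $\beta^2-25/8$ supported on at most nine residues. The coefficients at $\pm(1+j)$ have absolute value $2|\alpha\gamma|$, and at least two coefficients vanish. Parseval's identity gives $4p|\alpha\gamma|^2\le(p-1)(25/8)^2$. So $\ho{\alpha\gamma}<25/16<\phi$.

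We have $\Sigma=2(p-4)(\M(\alpha)+\M(\gamma))+E$. By Lemma~\ref{short}, we may assume that $\alpha$ is not a root of unity. If $\gamma$ is one, then $|\alpha|^2=2$. If it is not, then $\M(\alpha),\M(\gamma)\ge3/2$. Either way $\Sigma\ge6(p-4)+E$, so $E<3$. This forces $\alpha=\bar\alpha=\gamma$, and then $\ho{\alpha\gamma}\ge2$, a contradiction.

\subsection{The case when $X=5$}
Suppose that $k$ of the five coefficients are not roots of unity; $k\ge1$ by Lemma~\ref{short}. Then $\Sigma\ge(p-5)(5+k/2)+k(5-k)$. So either $k=1$, or $k=2$ and $p=11$.

If $k=2$, we may assume that $\delta=1$ and that $\gamma$ is a root of unity. The bound above is $42$. It rises by at least $3$ unless $\gamma=1$ and $\alpha=1+\xi$ for a root of unity $\xi\ne-1$. In that case $\Sigma=50+24T(\xi)-2T(\xi^2)\ge44.5$, which is too large.

If $k=1$, then $\alpha,\gamma$ are roots of unity and $\Sigma\ge(p-5)(4+\M(\delta))+4+E$. Hence
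$$E+6\bigl(\M(\delta)-3/2\bigr)<7.1.$$
If $\alpha\ne\gamma,\bar\gamma$, then $E\ge7.5$ by Lemma~\ref{six}(1). (If both are real, $E=16$.) Otherwise $E=4\M(\alpha-\bar\alpha)$. Suppose that $\alpha$ is not real. By Lemma~\ref{six}, $E\ge23/3$ if $\eps=1$, while $E\ge6$ and $\M(\delta)\ge23/12$ if $\eps=i$. Both are impossible. So $\alpha=\gamma=\pm1$. As $\M(\delta)<4$, the number $\delta$ is irrational, contradicting Lemma~\ref{short}(1).

\subsection{The remaining cases when $p=11$}
Partition $\Z/p\Z$ according to the value of $a_j$. Negation permutes the parts. A part is stable exactly when its value is real, and exactly one stable part has odd size. By Lemma~\ref{six}(1) and Mantel's theorem on triangle-free graphs, at most $(p^2-1)/4$ differences are roots of unity. So if $P$ pairs are unequal,
\begin{equation}\label{mantel}
\Sigma\ge\tfrac32P-\tfrac18(p^2-1).
\end{equation}
For $p=11$ all parts now have size at most $5$, and $\Sigma<44.1$ gives $P\le39$. There are four possible shapes. In each we normalize $a_0=0$.

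\emph{Shape $(5,4,2)$.} The values are real. If two differences are $\pm1$, the third is $\pm2$. Hence $\Sigma\ge20+15+12=47$.

\emph{Shape $(5,4,1,1)$.} The values are $0,r,w,\bar w$ with $r$ real, and
$$\Sigma=20\M(r)+10\M(w)+8\M(w-r)+\M(w-\bar w).$$
So $r=\pm1$, $\eps=1$ and $\M(w-\bar w)\ge23/12$. It follows that $w$ is a root of unity. If $-rw$ has order $5$, then $\Sigma=44.5$. Otherwise $\M(w-r)\ge5/3$ and $\Sigma>45$.

\emph{Shape $(5,3,3)$.} Here $\beta=2\re(w\theta)$, where $\theta$ is a sum of three distinct powers of $\zeta$, so $\M(\theta)=12/5$. From $\Sigma=30\M(w)+9\M(w-\bar w)$ we see that $w^2$ is a root of unity of order $10$. Conjugating $\theta$ and $w$ independently gives $\ho\beta\ge2\cos(\pi/5)\sqrt{12/5}>2.506$.

\emph{Shape $(5,5,1)$.} The values are $w,\bar w,0$, and $\Sigma=25\M(w-\bar w)+10\M(w)$. So $w-\bar w=\pm i$ and $\eps=i$. Then $\beta=-\re w+o$, where $o=\frac i2\sum_{j\ne0}\pm\zeta^j$ has $\M(o)=11/4$ and is negated by $\zeta\mapsto\zeta^{-1}$. Since $w$ is integral, $\re w\ne0$. Lemma~\ref{six}(2) gives $\ho\beta\ge0.95+\sqrt{11}/2>2.6$.

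\subsection{The remaining cases when $p\ge13$}
For $p=13$ all parts have size at most $7$, and \eqref{mantel} gives $P\le49$. The shapes compatible with negation are $(7,6)$ and $(6,6,1)$. In the second, with values $w,w',0$,
$$\Sigma=36\M(w-w')+6\M(w)+6\M(w')<53.$$
So $w-w'$ and one of $w,w'$ are roots of unity. By Lemma~\ref{six}(1), $w'\ne\bar w$. Both are therefore real, and $\Sigma=66$, a contradiction. So the shape is $(7,6)$, and the two values differ by $\pm1$.

For $p\ge17$ we have $p(p+1)/4>\Sigma$. The inequality $X(p-X)\le\Sigma$ then leaves $(p,X)=(17,6)$, $(17,7)$ and $(19,6)$. In each case $\Sigma-X(p-X)<5$, so the nonzero coefficients are all $1$ or all $-1$.

Thus $\pm\beta=\delta+[a,b,c]$, where $[a,b,c]=2\re(\zeta_p^a+\zeta_p^b+\zeta_p^c)$ and $0<a<b<c<p/2$. Here $\delta=0$, or $p=17$ and $\delta=1$. For $p=13,17,19$ there are $4,7,10$ Galois orbits of such sums, with these representatives:
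$$\begin{array}{c|llll}
13&[1,2,3]=3.15&[3,5,6]=-3.20&[4,5,6]=-4.15&[2,5,6]=-d_5\\ \hline
17&[1,2,3]=4.23&[1,2,4]=3.53&[1,3,4]=2.94&[4,7,8]=-3.48\\
&[5,6,8]=-3.72&[5,7,8]=-4.21&[6,7,8]=-4.87\\ \hline
19&[1,2,3]=4.56&[1,2,4]=3.96&[1,3,4]=3.48&[2,3,5]=2.507\\
&[5,7,8]=-3.28&[5,8,9]=-3.90&[6,7,8]=-3.92&[6,7,9]=-4.13\\
&[6,8,9]=-4.54&[7,8,9]=-5.09
\end{array}$$
For $p=17$, the sum $[4,7,8]$ is also conjugate to $[1,2,6]=2.14$. So $\beta$ is small only if $\ho\beta=d_5$. \qed

\section{An analysis of the field $\Q(\zeta_{140})$}\label{s:last}

Let $c_j=2\cos(2^j\pi/7)$ and $s_j=2\sin(2^j\pi/7)$. To three places,
$$(c_1,c_2,c_3)=(1.247,-0.445,-1.802),\qquad (s_1,s_2,s_3)=(1.564,1.950,-0.868).$$
The automorphism $g$ that squares $\zeta_7$ and fixes $\zeta_{20}$ raises indices by one, modulo $3$. The real elements of $\Z[\zeta_7]$ and $i\Z[\zeta_7]$ form the lattices $R=\bigoplus\Z c_j$ and $I=\bigoplus\Z s_j$. On these,
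$$\M\Bigl(\sum x_jc_j\Bigr)=\frac13\sum x_j^2+\frac23\sum_{j<k}(x_j-x_k)^2,\qquad \M\Bigl(\sum x_js_j\Bigr)=\frac73\sum x_j^2.$$
Let $w$ count the odd coordinates of an element. Up to sign and conjugacy, the nonzero elements of $R$ with $\M\le5$ are:
$$\begin{array}{c|ccccccc}
&1&c_1&c_1+c_2&1-c_1&2&2+c_1&c_1-c_2\\ \hline
\M&1&5/3&2&10/3&4&13/3&14/3\\
w&3&1&2&2&0&1&2\\
\text{house}&1&1.802&d_3&2.802&2&3.247&3.049
\end{array}$$
Those of $I$ are $\pm s_j$, of house $1.9498\ldots$, and $\pm s_j\pm s_k$ with $j\ne k$, of house above $2.8$.

Since $n\mid35$, we can write $\beta=2\re(\alpha\zeta_5+\gamma\zeta_5^2)$ with $\alpha,\gamma\in\eps\Z[\zeta_7]$. Squaring $\zeta_5$ replaces $(\alpha,\gamma)$ by $(\bar\gamma,\alpha)$. Put $2\alpha=A'+iA$ and $2\gamma=C'+iC$ with $A,A',C,C'$ real. If $\eps=1$, then $A,C\in I$ and $A',C'\in R$. If $\eps=i$, the two lattices are interchanged. The coordinates of $A$ and $A'$ agree modulo $2$, as do those of $C$ and $C'$.

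The conjugates of $\beta$ over $\Q(\zeta_{28})$ are $e_1\pm o_1$ and $e_2\pm o_2$, where
$$\begin{aligned}
e_1&=A'\cos72^\circ-C'\cos36^\circ,& o_1&=A\sin72^\circ+C\sin36^\circ,\\
e_2&=-A'\cos36^\circ+C'\cos72^\circ,& o_2&=A\sin36^\circ-C\sin72^\circ.
\end{aligned}$$
Thus $|e_k|+|o_k|\le5/2$. In one of $o_1,o_2$ the two terms have the same sign, so
\begin{equation}\label{test}
0.587\max(|A|,|C|)+0.951\min(|A|,|C|)+\min(|e_1|,|e_2|)\le5/2.
\end{equation}
Summing squares gives $A^2+C^2\le10$ and
\begin{equation}\label{form}
4\M(\beta)=\tfrac52\bigl(\M(A)+\M(C)\bigr)+\tfrac12\bigl(\M(A')+\M(C')+2\M(A'-C')\bigr).
\end{equation}

\subsection{The case when $A=C=0$}
Here $\alpha$, $\gamma$ and $s=\alpha-\gamma$ lie all in $R$ or all in $I$, and $|\alpha+\gamma|+\sqrt5|s|\le5$. If $s=0$, then $\beta=-\alpha$ is listed, by Lemma~\ref{five} and the table.

Otherwise $\ho s\le\sqrt5$, so $s$ lies in $S=\{\pm1,\pm2,\pm c_j,\pm s_j\}$. Since $|\alpha|,|\gamma|\le5/2-|s|/\phi<\sqrt5$, both $\alpha$ and $\gamma$ lie in $S\cup\{0\}$. Comparing coordinates in $\alpha-\gamma=s$ shows that either all three are rational or $\alpha\gamma=0$. In the first case $\ho\beta$ is $\phi$ or $\sqrt5$. In the second, with $s$ irrational, $\ho\beta=\phi\ho s>2.9$.

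\subsection{The case when exactly one of $A$, $C$ vanishes}
We may take $C=0$. Then $\gamma=-(\phi e_1+\phi^{-1}e_2)/\sqrt5$, which gives $|\gamma|+0.85|A|\le5/2$. So $\gamma A\in I$ has house below $1.84$, and $\gamma=0$. Now $\phi|\alpha|\le5/2$, so $\ho\alpha<\phi$. As $\ho\beta>2$, we get $|\alpha|^2=2$. The inequalities $|e_k|+|o_k|\le5/2$ then put $\alpha$ within $9^\circ$ of the real axis. Hence $\ho A<1$, a contradiction.

\subsection{The case when $AC\ne0$ and $\eps=1$}
Write $\M(A)+\M(C)=7k/3$. Lemma~\ref{five} and \eqref{form} give $k\le3$. If $k=3$, then $\{w(A'),w(C')\}=\{1,2\}$, so $4\M(\beta)\ge35/2+5/3+1>20$. Thus $A$ and $C$ are both of the form $\pm s_j$. After applying a power of $g$, the larger of $|A|,|C|$ is $s_2$ and the smaller is at least $s_1$. This violates \eqref{test}.

\subsection{The case when $AC\ne0$ and $\eps=i$}
Proposition~\ref{trace} applies, and \eqref{form} becomes
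\begin{equation}\label{Q}
\tfrac52\bigl(\M(A)+\M(C)\bigr)+\tfrac76Q<17.64.
\end{equation}
Here $Q=\sum(x_j^2+y_j^2+2(x_j-y_j)^2)$, where $x_j$ and $y_j$ are the coordinates of $A'$ and $C'$. It exceeds $w(A)+w(C)+2w(A-C)$ by a nonnegative multiple of $4$.

Suppose $\M(A)\ge10/3$. By the table, \eqref{Q} then fails unless $A$ is conjugate to $\pm(2+c_1)$; the closest case is $A=\pm2$, $C=\pm c_j$, which gives $53/3$. The exception violates $A^2\le10$. By symmetry, $\M(A),\M(C)\le2$.

If $A=\pm C$, then \eqref{test} forces $A=\pm1$, and \eqref{Q} forces $A'=C'$. Now \eqref{test} gives $\ho{A'}<1.93$. This is impossible, as $A'\in I$ and $w(A')=3$.

Otherwise \eqref{Q} leaves four cases up to symmetry. In each, $Q$ must take its least value. So $x_j,y_j\in\{0,\pm1\}$, and $x_j=y_j$ when both are odd.

\begin{enumerate}
\item $A=\pm c_1$, $C=\pm c_2$. We may take $A'=s_1$ and $C'=\pm s_2$. If $C'=-s_2$, the left side of \eqref{test} exceeds $3$. If $C'=s_2$, the same is true after applying $g^2$.

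\item $A=\pm1$, $C=\pm c_1$. We may take $C'=s_1$ and $A'=s_1\pm s_2\pm s_3$. Unless both signs are plus, some conjugate has $|A'|>4.38$, and there $|e_2|>2.9$. If both are plus, then $A'=\sqrt7$. After applying $g^2$, the left side of \eqref{test} exceeds $3.5$.

\item $A=\pm1$, $C=\pm(c_1+c_2)$. Here $A'-C'=\pm s_3$. After applying $g$, we have $|C|=d_3$ and $|A'-C'|=s_1$. If now $AC<0$, then $|o_2|>2.7$. If $AC>0$, then $|o_1|+|o_2|+|e_1-e_2|>3.8+1.7>5$.

\item $A\in\{\pm c_1,\pm c_2\}$, $C=\pm(c_1+c_2)$. If $A=\pm c_2$, then \eqref{test} fails after applying $g$. If $A=\pm c_1$, we may take $A'=s_1$ and $C'=s_1\pm s_2$. After applying $g$, we get $|o_2|+|e_2|>1.87+0.70>5/2$.
\end{enumerate}

So no counterexample $\beta$ exists, and Theorem~\ref{main} is proved. \qed

\end{document}
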